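\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Bkn}{\mathbf B_{k,n}}
\newcommand{\Pkn}{\mathcal P_{k,n}}
\newcommand{\Deo}{\operatorname{Deo}}
\newcommand{\Deomax}{\operatorname{Deo}^{\max}}
\newcommand{\Anti}{\widetilde{\operatorname{Deo}}}
\newcommand{\Dyck}{\operatorname{Dyck}}
\newcommand{\D}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\rU}{\mathrm U}
\newcommand{\rR}{\mathrm R}

\title{Affine Deodhar Diagrams via Sign Words}
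\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinez constructed three families of bijections on affine Deodhar diagrams: decoupling, reversal of the distinguished condition, and conjugation by a simple reflection. We give short, self-contained proofs of all three. The main tool records the relative order of two strands as a word in $+$ and $-$ with no two adjacent minus signs. It replaces the twisted subwords, braid moves and iterated maps of the original arguments.

The same tool gives the two bijections that Martinez left open, including the cyclic shift. It follows that there is a recursive bijection between maximal Deograms and rational Dyck paths.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Grassmannian $\operatorname{Gr}(k,n)$ is stratified by \textbf{open positroid varieties} $\Pi_f^\circ$ \cite{KLS}. The index $f$ runs over the set $\Bkn$ of \textbf{bounded affine permutations}: bijections $f:\Z\to\Z$ with $f(a+n)=f(a)+n$ and $a\le f(a)\le a+n$, whose \emph{average} $\frac1n\sum_{a=1}^n(f(a)-a)$ is $k$. Deodhar's decomposition \cite{Deo} cuts $\Pi^\circ_f$ into pieces indexed by diagrams called Deograms \cite{GLqt}. Building on \cite{BD,Sni}, Martinez \cite{Mar} defined affine Deograms, which play this role for the intersection of $\Pi^\circ_f$ with a Pl\"ucker chart.

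We recall his definition. Let $\Pkn$ be the set of $n$-periodic lattice paths $P=(P_a)_{a\in\Z}$ with $k$ up-steps $\rU$ and $n-k$ right-steps $\rR$ per period. The strip $X_P$ has southern boundary $P$ and northern boundary $P+(0,k)$, with corresponding steps numbered alike. Fill its boxes periodically with \emph{crossings} and \emph{elbows}, where an elbow joins west to south and north to east. The filling has \emph{permutation} $f$ if the strand starting at northern step $a$ ends at southern step $f(a)$. It is an \textbf{$(f,P)$-affine Deogram} if, in addition, the two strands of each elbow cross an even number of times before reaching it. These fillings form the set $\Deo_{f,P}$. Counting the crossings after each elbow instead gives the set $\Anti_{f,P}$ of \textbf{anti-distinguished} diagrams.

Let $c(\overline f)$ be the number of cycles of the reduction $\overline f\in S_n$ of $f$ modulo $n$. A Deogram with $n-c(\overline f)$ elbows per period is \textbf{maximal}, and we write $\Deomax_{f,P}$ for the set of these. For $c\in\Z$, let $P^c(f)\in\Pkn$ have its up-steps at the residues of $\{a\mid a<c\le f(a)\}$, the $c$th term of the source Grassmann necklace. The ordinary Deograms are $\Deo_f:=\Deo_{f,P^1(f)}$; see Section~\ref{sec:ordinary}.

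\subsection{Main Results}
The motivation comes from the following identities, which have geometric proofs; see \cite{GLqt,GLcat,KLS,MS} and the references in \cite[Theorem~1.1]{Mar}. We do not use them below. Here $s_i$ is a simple reflection, $\ell$ is the length, $(\sigma f)(a)=f(a-1)+1$, and $f_{k,n}(a)=a+k$. The set $\Dyck_{k,n}$ consists of the lattice paths from $(0,0)$ to $(n-k,k)$ weakly above the diagonal.

\begin{theorem}\label{thm:known}
Let $f\in\Bkn$.
\begin{enumerate}
\item If $\gcd(k,n)=1$, then $\#\Deomax_{f_{k,n}}=\#\Dyck_{k,n}$.
\item The number $\#\Deomax_f$ is multiplicative over the cycles of $\overline f$.
\item $\#\Deo_f=\#\Deo_{\sigma f}$.
\item $\#\Deo_f=\#\Anti_f$.
\item If $s_ifs_i\in\Bkn$ has length $\ell(f)$, then $\#\Deo_f=\#\Deo_{s_ifs_i}$.
\item If $s_ifs_i\in\Bkn$ has length $\ell(f)+2$, then $\#\Deo_f=\#\Deo_{s_ifs_i}+\#\Deo_{s_if}$.
\end{enumerate}
\end{theorem}

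The main results of \cite{Mar} are affine, bijective versions of (2), (4), (6) and part of (5). They are the next three theorems, which carry the same numbers there.

\begin{theorem}\label{thm:decouple}
Let $f\in\Bkn$ and $P\in\Pkn$. Let $S_1,\dots,S_r\subseteq\Z$ be the preimages of the cycles of $\overline f$, and let $n_1,\dots,n_r$ be the cycle lengths. Restrict $f$ and $P$ to $S_j$ and renumber $S_j$ increasingly by $\Z$, obtaining $f_j\in\mathbf B_{k_j,n_j}$ and a path $P^{(j)}$. There is a bijection
\[
\Deomax_{f,P}\longrightarrow\prod_{j=1}^r\Deomax_{f_j,P^{(j)}},
\]
and both sides are empty if $P^{(j)}\notin\mathcal P_{k_j,n_j}$ for some $j$.
\end{theorem}

\begin{theorem}\label{thm:anti}
For $f\in\Bkn$ and $P\in\Pkn$, there is a bijection $\Anti_{f,P}\to\Deo_{f,P}$ preserving the number of elbows.
\end{theorem}

These are proved in Sections~\ref{sec:decouple} and~\ref{sec:anti}. The bijection for Theorem~\ref{thm:anti} in \cite{Mar} depends on a reduced word for $f$. Ours involves no choices.

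Let $s_iP$ be $P$ with steps $i$ and $i+1$ exchanged in every period. We write $[\,\text{condition}\,]\,A$ for the set $A$ if the condition holds, and for $\varnothing$ otherwise.

\begin{theorem}\label{thm:moves}
Let $f\in\Bkn$, $P\in\Pkn$ and $s=s_i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $sf>f$ and $P_iP_{i+1}\ne\rU\rR$, there is a bijection
\[
\Deo_{f,P}\longrightarrow\Deo_{sfs,sP}\ \sqcup\ [sfs>sf]\,\Deo_{sf,sP}.
\]
\item If $fs>f$ and $P_iP_{i+1}\ne\rR\rU$, there is a bijection
\[
\Deo_{f,P}\longrightarrow\Deo_{sfs,sP}\ \sqcup\ [sfs>fs]\,\Deo_{fs,sP}.
\]
\end{enumerate}
A diagram sent to the first term keeps its number of elbows, and one sent to the second term loses one elbow.
\end{theorem}

The second term is present if $\ell(sfs)=\ell(f)+2$ and absent if $\ell(sfs)=\ell(f)$. So this statement contains all cases of \cite[Theorem~1.4]{Mar}, once a misprint there is corrected (Remark~\ref{rem:misprint}). We prove it in Section~\ref{sec:moves}.

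The proof in \cite{Mar} passes through twisted Deograms and has separate constructions for the two kinds of corner. When $sP=P$, it uses two ``zipper'' maps assembled from a table of braid moves, one of which is iterated until its output lies in the right set. Our observation is that, once the labels on its boundary are fixed, a pair of adjacent columns carries the same information as a pair of strands: a sign word. An extra box can then be moved from the top of the columns to the bottom by \emph{leaving the sign word unchanged}. Each half of Theorem~\ref{thm:moves} becomes a composite of three maps.

Finally, \cite[Theorem~1.5]{Mar} says that either of two further bijections would lead to a bijective proof of Theorem~\ref{thm:known}(1), as asked for in \cite{GLcat}. Finding them is posed as \cite[Problems~7.1 and~7.2]{Mar}. In Section~\ref{sec:shift}, which is not needed for the theorems above, we construct both and carry out the deduction.

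\begin{theorem}\label{thm:new}
There are explicit bijections
\begin{enumerate}
\item $\Deo_{f,P^c(f)}\to\Deo_{f,P^{c+1}(f)}$, for $f\in\Bkn$ and $c\in\Z$;
\item $\Deo_{f,P^{i+1}(f)}\to\Deo_{s_ifs_i,P^{i+1}(s_ifs_i)}$, for $f,s_ifs_i\in\Bkn$ of equal length.
\end{enumerate}
Both preserve the number of elbows. For $\gcd(k,n)=1$, they yield a recursive bijection $\Deomax_{f_{k,n}}\to\Dyck_{k,n}$.
\end{theorem}

\subsection{Relation to Earlier Work}
Several ingredients come from \cite{Mar}. Our decoupling map is his coloring map, and the cycle count is that of \cite[Remark~2.5]{Mar}. Coloring rows and columns lets us dispense with his auxiliary graph and with the construction of an inverse. The map \eqref{eq:north} is a reformulation of his Foata map, and our extra box is his phantom tile.

Numerically, Lemma~\ref{lem:rec} gives the left and right recurrences for $R$-polynomials \cite{KL,Deo}, and Lemma~\ref{lem:ladder} follows from the Yang--Baxter relation. Analogous Hecke algebra identities underlie the symmetries of vertex models in \cite{BB,Gal}, and treating two lines as one line carrying a set of labels is the idea of fusion; see \cite{BW}. The deformation of concave profiles in Section~\ref{sec:dyck} is due to Galashin and Lam \cite{GLcat}, who used it to compare cardinalities.

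\section{Background}\label{sec:background}

\subsection{Affine Permutations}
An \emph{affine permutation} is a bijection $f:\Z\to\Z$ with $f(a+n)=f(a)+n$. For $n\geq2$, the reflection $s_i$ exchanges $i+tn$ and $i+1+tn$ for all $t\in\Z$. As in \cite{Mar}, we multiply from left to right, so $(fg)(a)=g(f(a))$. Multiplying by $s_i$ changes the length by one, and
\[
s_if>f\iff f(i)<f(i+1),\qquad fs_i>f\iff f^{-1}(i)<f^{-1}(i+1).
\]

\subsection{Boards}
A \emph{board} is the periodic wiring diagram of a word $(s_{j_1},\dots,s_{j_m})$, not necessarily reduced, read from north to south. The wire with northern endpoint $a$ starts in position $a+k$. The letter $s_j$ puts an empty box on positions $j,j+1$ and on their translates by multiples of $n$. The final position of a wire is its southern endpoint. Words that differ by commutations give the same board. In a filling, a crossing exchanges the positions of two strands and an elbow does not. All operations are performed periodically, and elbows are counted per period.

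Label each strand by its northern endpoint. Two strands have crossed an even number of times exactly when the smaller one is on the left. Thus the condition defining Deograms is local:
\begin{equation}\label{eq:D}
\text{at each elbow, the left label is smaller than the right label.}\tag{D}
\end{equation}
Let $\D_f(X)$ be the set of fillings of a board $X$ with permutation $f$ that satisfy \eqref{eq:D}, and let $\tD_f(X)$ be the set of anti-distinguished fillings with permutation $f$. The board $s_iX$ is $X$ with a new box attached to the northern endpoints $i,i+1$. The board $Xs_i$ has the new box at the southern endpoints $i,i+1$.

\subsection{Strips}
The strip $X_P$ is a board. Positions are given by antidiagonals, and the boxes may be read in decreasing order of $(n-k)y-kx$. The left input and output of a box are its west and south edges. Hence $\Deo_{f,P}=\D_f(X_P)$.

If $P_a=\rU$, then \emph{row $a$} runs from northern step $a$ to southern step $a+n$. If $P_b=\rR$, then \emph{column $b$} runs from northern step $b$ to southern step $b$. Naming a box by its row and column, we have
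\begin{equation}\label{eq:boxes}
X_P=\{(a,b)\mid P_a=\rU,\ P_b=\rR,\ a<b<a+n\},
\end{equation}
where $b$ increases to the east and $a$ decreases to the south. In particular,
\begin{equation}\label{eq:between}
\text{the strand $p$ visits only boxes $(a,b)$ with $a\le p\le b$.}
\end{equation}
It therefore ends in $[p,p+n]$. The permutation of a filling is $f_{k,n}$ times a product of simple reflections, so it has average $k$. Thus every filling of $X_P$ has its permutation in $\Bkn$.

\section{Bijections on Affine Deograms}

\subsection{Decoupling}\label{sec:decouple}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}]
The all-crossing filling of a strip induces the identity modulo $n$. Build any other filling from it by inserting the elbows from north to south. Each insertion exchanges the endpoints of the two strands of that elbow, so it merges two cycles or splits one. Hence a filling with permutation $f$ has at least $n-c(\overline f)$ elbows. If equality holds, every insertion is a merge, so the two strands of each elbow belong to the same cycle of $\overline f$.

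Give color $j$ to the strands, rows and columns indexed by $S_j$. Call a filling \emph{pure} if it has a crossing wherever a row meets a column of another color. Every $A\in\Deomax_{f,P}$ is pure. Indeed, up to the first offending elbow each strand keeps to rows and columns of its own color, so that elbow would involve strands of two colors.

By \eqref{eq:boxes}, the rows and columns of color $j$ form a copy of $X_{P^{(j)}}$. So a pure filling $A$ is the same thing as a tuple of fillings $A_j$ of the strips $X_{P^{(j)}}$. It has permutation $f$ and satisfies \eqref{eq:D} exactly when each $A_j$ has permutation $f_j$ and satisfies \eqref{eq:D}. In that case $A_j$ has at least $n_j-1$ elbows, so $A$ has $n-r$ elbows exactly when every $A_j$ is maximal. This is the bijection. Finally, $X_{P^{(j)}}$ has a filling with permutation $f_j$ only if $P^{(j)}$ has $k_j$ up-steps per period.
\end{proof}

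\subsection{Sign Words and Conjugation}\label{sec:moves}

\begin{definition}
A \emph{sign word} with $m$ steps is a sequence $(\varepsilon_0,\dots,\varepsilon_m)$ in $\{+,-\}$ with no two adjacent minus signs.
\end{definition}

Give a pair of labels the sign $+$ if the smaller is on the left, and $-$ otherwise. By \eqref{eq:D}, a box acts on the sign of its two strands as one step of a sign word: a crossing gives $+-$ or $-+$, and an elbow gives $++$.

\begin{lemma}\label{lem:rec}
For every board $X$, affine permutation $f$ and $s=s_i$, there are bijections
\begin{align}
\D_f(Xs)&\longrightarrow\D_{fs}(X)\ \sqcup\ [fs>f]\,\D_f(X),\label{eq:south}\\
\D_f(sX)&\longrightarrow\D_{sf}(X)\ \sqcup\ [sf>f]\,\D_f(X).\label{eq:north}
\end{align}
They keep the number of elbows in the first term and lower it by one in the second.
\end{lemma}

\begin{proof}
For \eqref{eq:south}, delete the new box. An elbow there has labels $f^{-1}(i)$ and $f^{-1}(i+1)$, so it is allowed exactly when $fs>f$.

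For \eqref{eq:north}, call a box of a filling a \emph{meeting} if its strands are $i$ and $i+1$ (or a translate of this pair). Switching the tile at a meeting applies $s$ to all later labels. This preserves the set of meetings. It does not affect \eqref{eq:D} at other boxes, since $s$ reverses the order of no other pair of integers. Group the fillings into classes whose members differ only at meetings. Keep the classes that satisfy \eqref{eq:D} away from the meetings and have their permutations in $\{f,sf\}$. The new box of $sX$ is always a meeting, so the classes for $X$ and for $sX$ correspond, with one more meeting in $sX$.

In a given class, record the sign of the strands $i,i+1$ at the start and after each meeting. This identifies the fillings satisfying \eqref{eq:D} with the sign words that begin with $+$ and have one step per meeting. The permutation is the shorter of $f,sf$ if the last sign is $+$, and the longer otherwise.

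Now \emph{erase the last sign}. If $sf<f$, that sign is $-$, and it can follow exactly the words ending in $+$. These give $\D_{sf}(X)$. If $sf>f$, that sign is $+$, and it can follow any word. These give $\D_{sf}(X)\sqcup\D_f(X)$. The erased step is an elbow exactly when the permutation is unchanged.
\end{proof}

A \emph{ladder} consists of two adjacent columns crossed by some number of rows, possibly zero. We attach an extra box to the two columns, either above the ladder or below it. The two resulting diagrams have the same incoming and outgoing edges.

\begin{lemma}\label{lem:ladder}
Prescribe distinct labels on the incoming edges, and prescribe the labels on the outgoing edges. There is a bijection, preserving the number of elbows, between the fillings that satisfy \eqref{eq:D} with the extra box above and those with the extra box below. The same holds with rows and columns interchanged.
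\end{lemma}

\begin{proof}
Suppose a row receives $x$ from the west and $(u,v)$ from the north. Writing C for a crossing and E for an elbow, its four fillings are:
\[
\begin{array}{l|cccc}
\text{tiles}&\mathrm{CC}&\mathrm{EC}&\mathrm{CE}&\mathrm{EE}\\\hline
\text{allowed if}&\text{always}&x<u&x<v&x<u<v\\
\text{south labels}&(u,v)&(x,v)&(u,x)&(x,u)\\
\text{east label }y&x&u&v&v
\end{array}
\]
The unordered pair of labels in the columns changes only by trading $y$ for $x$, and the extra box does not change it. So the prescribed labels determine this pair at every level, wherever the extra box is. We may assume that these pairs are consistent with the prescribed labels and that $x\le y$ in each row, since otherwise both sets are empty. It remains to choose the sign of the pair at each level.

If $x=y$, the row is CC and keeps the sign. If $x<y$, write $\{u,v\}=\{y,z\}$, and call the row \emph{active} if $x<z<y$. If it is not active, then EE is impossible. For either incoming sign, a single elbow puts $x$ in the place of $y$, and this keeps the sign. An active row has exactly three fillings:
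\[
\mathrm{CE}\text{ gives }{+-},\qquad \mathrm{EC}\text{ gives }{-+},\qquad \mathrm{EE}\text{ gives }{++}.
\]
So an active row acts on the sign just as the extra box does.

If there are $m$ active rows, both sets are therefore identified with the sign words that have $m+1$ steps and the prescribed first and last signs. Match the fillings that have the same word. In both, the number of elbows is the number of rows with $x<y$ plus the number of steps $++$.

To interchange rows and columns, reflect the picture so that west and north are exchanged, and negate all labels. This preserves \eqref{eq:D}.
\end{proof}

For example, let the columns receive $(4,5)$ and emit $(2,3)$, and let the rows have $(x,y)=(3,5)$ and $(2,4)$. Both rows are active. From top to bottom, the word ${+}{-}{+}{+}$ reads C, EC, EE with the box above, and CE, EC, E with the box below.

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
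If $P_iP_{i+1}\neq\rU\rR$, then for every $g$ we have an elbow-preserving bijection
\begin{equation}\label{eq:pass}
\D_g(sX_P)\cong\D_g(X_{sP}\,s).
\end{equation}
Indeed, if $P_iP_{i+1}=\rR\rU$, then passing from $X_P$ to $X_{sP}$ adds a box at the northern steps $i,i+1$ and removes one at the southern steps $i,i+1$. So the two boards in \eqref{eq:pass} are equal. If $P_i=P_{i+1}$, apply Lemma~\ref{lem:ladder} to the columns (or rows) $i,i+1$ and their translates. This changes no label outside these ladders.

For (a), use \eqref{eq:north} for the permutation $sf$, then \eqref{eq:pass}, then \eqref{eq:south}:
\[
\D_f(X_P)\cong\D_{sf}(sX_P)\cong\D_{sf}(X_{sP}\,s)\cong\D_{sfs}(X_{sP})\sqcup[sfs>sf]\,\D_{sf}(X_{sP}).
\]
For (b), use \eqref{eq:south} for the permutation $fs$, then \eqref{eq:pass} for the path $sP$, then \eqref{eq:north}:
\[
\D_f(X_P)\cong\D_{fs}(X_P\,s)\cong\D_{fs}(sX_{sP})\cong\D_{sfs}(X_{sP})\sqcup[sfs>fs]\,\D_{fs}(X_{sP}).\qedhere
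\]
\end{proof}

\begin{remark}\label{rem:misprint}
The last clause of \cite[Theorem~1.4]{Mar} pairs the inequalities $fs>f>sf$ with the corner $\rR\rU$. The lemmas cited in its proof \cite[Lemmas~3.24 and~3.25]{Mar} pair them with $\rU\rR$, and pair $sf>f>fs$ with $\rR\rU$, as we do. The printed pairing is false. Take $i=1$, $P=\rR\rU\rU\rR$ and $[f(1),\dots,f(4)]=[4,3,5,6]$, so that $fs>f>sf$. Strand $2$ starts in the box $(2,4)$ and cannot end at $3$, so $\Deo_{f,P}=\varnothing$. But $sfs=[3,4,6,5]$, and the filling of $X_{sP}$ whose only crossing is at $(3,4)$ lies in $\Deo_{sfs,sP}$.
\end{remark}

\section{Reversing the Distinguished Condition}\label{sec:anti}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
We construct an elbow-preserving bijection $\tD_f(X)\cong\D_f(X)$ for all boards $X$ and all $f$, by induction on the number of boxes. With no boxes, the two sets are equal. The anti-distinguished condition at a box involves only later boxes, and it allows an elbow in the first box of $sX$ exactly when $sf>f$. So deleting that box, applying the induction hypothesis, and inverting \eqref{eq:north} gives
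\[
\tD_f(sX)\cong\tD_{sf}(X)\sqcup[sf>f]\,\tD_f(X)\cong\D_{sf}(X)\sqcup[sf>f]\,\D_f(X)\cong\D_f(sX).\qedhere
\]
\end{proof}

\begin{remark}
Unwinding the induction gives the following map $\Deo_{f,P}\to\Anti_{f,P}$. Visit the boxes from north to south. At each box, list the tiles $T_0,\dots,T_m$ at which its two strands meet, from that box onward, and replace them by $T_m,T_0,\dots,T_{m-1}$. This alters no other strand. So the operations at two consecutive commuting letters commute, and the map does not depend on the reading order.
\end{remark}

\section{The Cyclic Shift and Rational Dyck Paths}\label{sec:shift}

In this section we prove Theorem~\ref{thm:new}.

\subsection{Ordinary Deograms}\label{sec:ordinary}
For $c\le a<c+n$, step $a$ of $P^c(f)$ is an up-step exactly when $f(a)\ge c+n$.

\begin{lemma}\label{lem:forced}
In a filling of $X_{P^c(f)}$ with permutation $f$, every box $(a,b)$ with $c\le a<b<c+n$ is a crossing.
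\end{lemma}

\begin{proof}
These boxes form a region $M$ along the northern steps $c,\dots,c+n-1$. A strand that leaves $M$ down a column meets only rows $a<c$ afterwards, so it ends before $c+n$. One that leaves along a row meets only columns $b\geq c+n$, so it ends at $c+n$ or later. Hence the strands that start on rows leave along rows, and those that start on columns leave along columns. The column exits all lie to the left of the row exits. So for each $(a,b)\in M$, the strands $a$ and $b$ cross in $M$. This uses up all the boxes of $M$.
\end{proof}

Modulo the period, the other boxes are those with $a<c\le b$. They form a Young diagram, which the strands enter in increasing order. For $c=1$, restricting to it recovers the Deograms of \cite{GLqt}, as in \cite[Corollary~3.12]{Mar}. We set $\Deo_g=\varnothing$ if $g$ is not bounded. The condition $a<1\le f(a)$ is compatible with restriction to cycles, so Theorem~\ref{thm:decouple} gives
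\begin{equation}\label{eq:product}
\Deomax_f\cong\textstyle\prod_j\Deomax_{f_j}.
\end{equation}

\subsection{The Cyclic Shift}

\begin{proof}[Proof of Theorem~\ref{thm:new}(1)]
Put $P=P^c(f)$, $P'=P^{c+1}(f)$ and $a=f^{-1}(c)$. If $a\in\{c-n,c\}$, then $P=P'$. Otherwise $c-n<a<c$, and the paths differ only at the residues of $a$ and $c$, with $P_a=P'_c=\rU$ and $P_c=P'_a=\rR$. We first show that one strand has a forced route in every filling with permutation $f$.

In $X_P$, Lemma~\ref{lem:forced} and periodicity carry strand $a$ straight along its row to the box $(a,c)$. It must end at the foot of column $c$, so it turns there and goes straight down. In $X_{P'}$, the lemma carries strand $a+n$ straight down its column to the box $(c,a+n)$. It must end at $c+n$, the end of row $c$, so it turns there and goes straight east. In both strips this strand has a single elbow, where \eqref{eq:D} holds automatically by \eqref{eq:between}. We may therefore erase it and its translates, losing no information and no condition.

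In both cases what remains consists of the rows and columns not congruent to $a$ or $c$, together with a bent line $L$ from northern step $c$ to southern step $a+n$ and its translates. In $X_P$, the line $L$ runs down column $c$ across the rows $r$ with $a<r<c$, and then along row $a$ across the columns $b$ with $c<b<a+n$. In $X_{P'}$, it runs along row $c$ across the same columns, and then down column $a+n$ across the same rows. By \eqref{eq:boxes}, these rows and columns form a full rectangle, and the two diagrams differ only in the side on which $L$ passes it; see Figure~\ref{fig:slide}.

Start from the first diagram. The line $L$ and the westernmost column of the rectangle form a ladder, and the box where they meet is an extra box below it. Lemma~\ref{lem:ladder} moves this box above the ladder, which moves $L$ east of that column. Repeating this for each column of the rectangle produces the second diagram.
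\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \t in {1,2}{\draw (-0.6,\t)--(3.6,\t); \draw (\t,3.6)--(\t,-0.6);}
\draw[line width=1.6pt,rounded corners=6] (0,3.6)--(0,0)--(3.6,0);
\draw[dashed,thick,rounded corners=6] (-1.3,0)--(0,0)--(0,-1.3);
\node[above] at (0,3.6) {$L$};
\node[left] at (-1.3,0) {$a$};
\node at (5.7,1.5) {$\longleftrightarrow$};
\begin{scope}[xshift=9cm]
\foreach \t in {1,2}{\draw (-0.6,\t)--(3.6,\t); \draw (\t,3.6)--(\t,-0.6);}
\draw[line width=1.6pt,rounded corners=6] (-0.6,3)--(3,3)--(3,-0.6);
\draw[dashed,thick,rounded corners=6] (3,4.3)--(3,3)--(4.3,3);
\node[left] at (-0.6,3) {$L$};
\node[above] at (3,4.3) {$a+n$};
\end{scope}
\end{tikzpicture}
\caption{The line $L$ in $X_P$ (left) and $X_{P'}$ (right). The erased strand is dashed.}
\label{fig:slide}
\end{figure}

Adding one to all indices identifies $\Deo_{f,P^0(f)}$ with $\Deo_{\sigma f}$. So we also obtain a bijection $\Deo_f\cong\Deo_{\sigma f}$.

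\begin{corollary}\label{cor:ordinary}
If $f\in\Bkn$, $s=s_i$ and $sf>f$, there is a bijection
\[
\Deo_f\longrightarrow\Deo_{sfs}\ \sqcup\ [sfs>sf]\,\Deo_{sf},
\]
which changes the number of elbows as in Theorem~\ref{thm:moves}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:new}(1), we may use the paths $P^i$ in place of $P^1$. Let $P=P^i(f)$. Since $f(i)<f(i+1)$, we have $P_iP_{i+1}\ne\rU\rR$, so Theorem~\ref{thm:moves}(a) applies. Let $g$ be $sf$ or $sfs$. If $g$ is bounded, then $P^i(g)=sP$, because $s$ preserves the intervals $[i,i+n)$ and $[i+n,\infty)$. If not, then $\Deo_{g,sP}=\varnothing=\Deo_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}(2)]
Let $s=s_i$ and $g=sfs$, and assume $g\ne f$. Then $s$ does not exchange $f(i)$ and $f(i+1)$, so it preserves their order. Hence $g(i)<g(i+1)$ exactly when $f(i)>f(i+1)$. Interchanging $f$ and $g$ if necessary, we may assume $sf>f$. As $\ell(g)=\ell(f)$, Corollary~\ref{cor:ordinary} gives $\Deo_f\cong\Deo_g$. Now change the paths using part (1).
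\end{proof}

\subsection{Dyck Paths}\label{sec:dyck}
We now run the recursion of \cite{GLcat} with these bijections.

\begin{definition}
A \emph{profile} is a real sequence $H=(H_0,\dots,H_n)$ with $H_0=0$ and $H_n=k\in\Z$, whose slopes $\delta_r=H_r-H_{r-1}$ strictly decrease, and with $H_0,\dots,H_{n-1}$ distinct modulo $1$. Let $\Dyck_H$ be the set of integer sequences $0=y_0,\dots,y_n=k$ with increments in $\{0,1\}$ and $y_r\ge H_r$ for all $r$. Number the points of $\bigcup_r(H_r+\Z)$ increasingly by $\Z$, and let $f_H$ be the affine permutation given by $H_r+m\mapsto H_{r+1}+m$ for $0\le r<n$ and $m\in\Z$.
\end{definition}

Another numbering changes $f_H$ by a power of $\sigma$, for which we have a bijection. The permutation $\overline{f_H}$ is an $n$-cycle, and $f_H$ is bounded exactly when all slopes lie in $[0,1]$. If $\gcd(k,n)=1$ and $H_r=rk/n+\epsilon r(n-r)$ with $\epsilon>0$ small, then $f_H=f_{k,n}$. In this case $\Dyck_H$ is $\Dyck_{k,n}$, with $y_r$ the height of the path after $r$ steps. So the next lemma completes the proof of Theorem~\ref{thm:new}.

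\begin{lemma}\label{lem:dyck}
For every profile $H$, there is a bijection $\Deomax_{f_H}\cong\Dyck_H$.
\end{lemma}

\begin{proof}
If some slope lies outside $[0,1]$, then $H_1>1$ or $\delta_n<0$, and both sets are empty. Otherwise we use induction on $n$. For $n=1$, both sets have one element.

For $n\ge2$, deform $H$ to $H+tG$ for $t\ge0$, where $G$ is strictly concave and $G_0=G_n=0$. A \emph{wall} is a time at which $H_b-H_a$ becomes an integer $m$, for some $0\le a<b<n$. Choosing $G$ outside countably many hyperplanes, we ensure that each wall involves only one pair $(a,b)$. Neither set changes between walls. After finitely many walls, the last of which has $a=0$, the slope $\delta_1$ or $\delta_n$ leaves $[0,1]$, and we stop with both sets empty. It suffices to match what the two sets lose at each wall.

At a wall, the adjacent points $p=H_a$ and $p'=H_b-m$ change places. Let $f$ be the permutation on the side where $p'<p$, and let $i,i+1$ be the numbers of these points. The permutation on the other side is $sfs$, where $s=s_i$. Near the wall, the image of $p$ exceeds that of $p'$, because $\delta_{a+1}>\delta_{b+1}$. Hence $sf>f$. The preimages of $p$ and $p'$ are $p-\delta_a$ and $p'-\delta_b$, where $\delta_0:=\delta_n$. We have $sfs>sf$ exactly when the first of these is the larger, that is, when $a=0$.

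If $a>0$, Corollary~\ref{cor:ordinary} gives $\Deomax_f\cong\Deomax_{sfs}$. No $H_r$ passes an integer, so $\Dyck_H$ does not change either.

If $a=0$, then $H_b$ increases through $m$, so $f$ is the permutation before the wall. At the wall, $H$ splits into the two profiles
\[
H'=(H_0,\dots,H_b),\qquad H''=(H_b-m,\dots,H_n-m).
\]
The set $\Dyck_H$ loses the sequences with $y_b=m$, which form a copy of $\Dyck_{H'}\times\Dyck_{H''}$. The permutation $sf$ is $f$ with the images of $p$ and $p'$ exchanged. So it has two cycles, and its restrictions to them are $f_{H'}$ and $f_{H''}$, both bounded. Corollary~\ref{cor:ordinary} and \eqref{eq:product} give
\[
\Deomax_f\cong\Deomax_{sfs}\sqcup\Deomax_{sf}\cong\Deomax_{sfs}\sqcup\bigl(\Deomax_{f_{H'}}\times\Deomax_{f_{H''}}\bigr).
\]
The induction hypothesis matches the two losses.
\end{proof}

\section{An Open Problem}

Every part of Theorem~\ref{thm:known} now has a bijective proof. The bijection for part (1), however, is recursive, and its construction involves a choice of deformations.

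\begin{problem}
Does the bijection of Lemma~\ref{lem:dyck} depend on these choices? Can the Dyck path be read from the Deogram directly?
\end{problem}

\end{document}
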